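\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\GEN}[1]{\langle #1 \rangle}
\newcommand{\Ese}[2]{\mathcal{S}\left(#1\mid #2\right)}
\DeclareMathOperator{\Irr}{Irr}

\title[The isomorphism problem when only one group is metacyclic]{The isomorphism problem for rational group algebras when only one of the groups is metacyclic}
\author{Claude}
\date{Autonomous unpublished manuscript}

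\begin{document}

\begin{abstract}
We determine all the groups whose rational group algebra is isomorphic to that of a given finite metacyclic group. We also determine when two finite metacyclic groups have the same character table.
\end{abstract}

\maketitle

\section{Introduction}

The question of how much of a finite group can be recovered from its group ring goes back to Higman \cite{Higman} and Brauer \cite{Brauer}. Its strongest form is the following.

\begin{quote}
\textbf{The Isomorphism Problem for Group Rings}: Fix a commutative ring $R$ and a finite group $G$. Is $G$, up to isomorphism, the only group $H$ for which the $R$-algebras $RG$ and $RH$ are isomorphic?
\end{quote}

Over $\Z$ the answer is positive for metabelian groups \cite{Whitcomb} and negative in general \cite{Hertweck}. Over $\Q$ it is positive for abelian groups \cite{PerlisWalker}, but it is already negative for metabelian groups \cite{Dade}.

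Metacyclic groups lie between the last two classes. García-Blázquez and del Río proved that two metacyclic groups with isomorphic rational group algebras are isomorphic, first when one of them is nilpotent \cite{GdR1} and then in general \cite{GdR2}. Another proof for ordinary metacyclic $p$-groups is in \cite{ChoudharyPrajapati}. These results compare $G$ only with other metacyclic groups, and both \cite{GdR1} and \cite{GdR2} point out that this restriction cannot simply be dropped, because of the non-abelian groups of order $p^3$. A comparison with all finite groups was recently carried out in \cite{CJT} for a different class, the non-nilpotent groups whose matrix components are all exceptional.

In this paper we solve the problem over $\Q$ for $G$ metacyclic and $H$ arbitrary. For a prime $p$ and $\nu\ge 1$ put
\begin{align*}
\MM_{p,\nu}&=\GEN{x,y\mid x^{p^2}=y^{p^\nu}=1,\ x^y=x^{1+p}},\\
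\NN_{p,\nu}&=\GEN{x,y\mid x^{p}=y^{p^\nu}=[x,y]^p=1,\ [x,y] \text{ central}}.
\end{align*}
Let $E(G)$ be the set of odd primes $p$ such that $G$ has a \emph{normal} Sylow $p$-subgroup isomorphic to some $\MM_{p,\nu}$. For $S\subseteq E(G)$, we define in Section~\ref{SecTwins} a group $G[S]$ by replacing $\MM_{p,\nu}$ with $\NN_{p,\nu}$ for each $p\in S$. In particular $G[\emptyset]=G$.

We write $G\sim H$ if some bijection $\Irr(G)\to\Irr(H)$ preserves degrees and fields of values. We write $G\approx H$ if it can be chosen to preserve Frobenius--Schur indicators too.

\begin{maintheorem}\label{Main}
The following are equivalent for a finite metacyclic group $G$ and an arbitrary finite group $H$:
\begin{enumerate}
\item $\Q G\cong \Q H$.
\item $G\approx H$.
\item $H\cong G[S]$ for some $S\subseteq E(G)$.
\end{enumerate}
In that case $S$ is the set of primes $p$ for which the Sylow $p$-subgroups of $H$ are not metacyclic.
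\end{maintheorem}

\begin{maincorollary}\label{MainCor}
If $G$ is a finite metacyclic group, then exactly $2^{|E(G)|}$ isomorphism classes of groups have rational group algebra isomorphic to $\Q G$. In particular, $\Q G$ determines $G$ among all groups if and only if $E(G)=\emptyset$.
\end{maincorollary}

The main theorems of \cite{GdR1} and \cite{GdR2} follow by taking $H$ metacyclic. In that case we prove more. Humphries and Skabelund \cite{HS} showed that character tables distinguish split metacyclic groups from each other, and likewise metacyclic groups of odd order with at most two prime divisors. The next theorem covers all metacyclic groups.

\begin{maintheorem}\label{MainTables}
The following are equivalent for finite metacyclic groups $G$ and $H$:
\begin{enumerate}
\item $G\sim H$.
\item $G$ and $H$ have the same character table.
\item Either $G\cong H$, or $G$ and $H$ are groups of order $mn$ with presentations
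$$\GEN{a,b\mid a^m=1,\ b^n=a^s,\ a^b=a^r},\quad \GEN{a,b\mid a^m=1,\ b^n=a^{s+m/2},\ a^b=a^r},$$
where $4\mid m$, $n\equiv 2 \bmod 4$ and $r\equiv -1$ modulo the $2$-part of $m$.
\end{enumerate}
\end{maintheorem}

In the second alternative of (3), one of the groups has dihedral Sylow $2$-subgroups and the other has generalized quaternion ones.

Section~\ref{SecNotation} contains the preliminaries, and Section~\ref{SecTwins} the construction of $G[S]$. Section~\ref{SecP} deals with $p$-groups. In Section~\ref{SecReduction} we reduce Theorem~\ref{Main} to the case where $H$ is metacyclic, and in Section~\ref{SecTwo} we finish both proofs. We use neither the theorems of \cite{GdR1,GdR2} nor a classification of metacyclic groups. The ideas taken from earlier work are credited where they appear.

Two examples illustrate the statements. If $G=C_9\rtimes C_6$ is the holomorph of $C_9$, then $G[\{3\}]$ has commutator subgroup $C_3\times C_3$, so $\Q G$ does not even detect that $G'$ is cyclic. On the other hand $\MM_{2,2}\sim\NN_{2,2}$, so without the indicators there would be non-metacyclic exceptions at the prime $2$ as well.

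\section{Notation and preliminaries}\label{SecNotation}

\subsection{Number theory}

For a positive integer $n$ and a set of primes $\omega$, we write $n_\omega$ for the $\omega$-part of $n$, $\zeta_n$ for a primitive $n$-th root of unity, $\U_n$ for the group of units of $\Z/n\Z$ and $o_n(x)$ for the order of $x$ in $\U_n$. As in \cite{GdR1}, we put $\Ese{x}{n}=\sum_{i=0}^{n-1}x^i$, so that $g^h=g^x$ implies $(hg)^n=h^ng^{\Ese{x}{n}}$. If $p$ is prime and $1<x\equiv 1 \bmod p$, then
\begin{equation}\label{Valuation}
(x^n-1)_p=\begin{cases}(x+1)_2\,n_2, & \text{if } p=2,\ x\equiv 3\bmod 4 \text{ and } 2\mid n;\\ (x-1)_p\,n_p, &\text{otherwise.}\end{cases}
\end{equation}

We identify $\widehat\Z^\times=\prod_p\Z_p^\times$ with the Galois group of the field generated by all roots of unity. For a power $R>1$ of $p$ we put
$$\Gamma_R=1+R\Z_p\le \Z_p^\times\le\widehat\Z^\times.$$
This pro-$p$ group fixes a root of unity if and only if the $p$-part of its order divides $R$.

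\subsection{Group theory}

Apart from Galois groups, all groups are finite. We write $g_\omega$ for the $\omega$-part of an element $g$, $\Phi(X)$ for the Frattini subgroup of $X$ and $X^R$ for the subgroup generated by the $R$-th powers. The terms of the lower central series are $\gamma_i(X)$, and $\gamma_\infty(X)$ is the last one. We use the standard facts on coprime action freely. If $\gamma_\infty(X)$ is abelian, then it has a complement in $X$ \cite[9.2.7]{Robinson}.

For a non-abelian $2$-generated $p$-group $P$ put $\bar P=P/\Phi(P')\gamma_3(P)$. Then $|\bar P'|=p$, $Z(\bar P)=\Phi(\bar P)$ and the proper subgroups of $\bar P$ are abelian. By a theorem of Blackburn, $P$ is metacyclic if and only if $\bar P$ is \cite[III.11.3]{Huppert}.

\begin{lemma}\label{Criterion}
Let $P$ be a non-abelian $2$-generated $p$-group, let $K\unlhd P$ with $P/K$ cyclic, and let $R>1$ be a power of $p$ such that $(P/P')^R$ is cyclic. Suppose that $K\ne P$ or $R\ge p^2$. If $\bar P'\le \bar K^R$, then there is $a\in K$ such that $\GEN{a}\unlhd P$, $P/\GEN{a}$ is cyclic and $[\GEN{a}:P']\ge R$.
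\end{lemma}

\begin{proof}
The $R$-th power map is an endomorphism of $\bar K$, so $\bar P'=\GEN{u^R}$ for some $u\in\bar K$. We look for $a\in \bar K\setminus\Phi(\bar P)$ with $\bar P'\le\GEN{a}$ and $|a|\ge pR$. If $u\notin\Phi(\bar P)$, take $a=u$. Otherwise choose $v\in\bar K\setminus \Phi(\bar P)$, which exists because $P/K$ is cyclic. If $v^R=1$, take $a=uv$. If $1\ne v^R\in \bar P'$, take $a=v$. Suppose finally that $v^R\notin\bar P'$. As $u\in\Phi(\bar P)$, the image of $u^{R/p}$ in $P/P'$ is an element of order $p$ of the cyclic group $(P/P')^R$. Hence $v^j\equiv u^{R/p}$ modulo $\bar P'$ for some $j$. Then $v^{jp}=u^R$, and we take $a=v$.

Now $\GEN{a}$ is normal in $\bar P$ with cyclic quotient. By Blackburn's theorem $P$ is metacyclic, so $P'$ is cyclic and $\bar P=P/\Phi(P')$. Therefore any preimage of $a$ has a power generating $P'$, and it has the required properties.
\end{proof}

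\subsection{Tools from character theory}

Our reference is \cite{Isaacs}. The next lemma is known (compare \cite{NavarroTiep}).

\begin{lemma}\label{Coprime}
Let $O\unlhd X$ with $p\nmid [X:O]$, let $R>1$ be a power of $p$, and let $\chi\in\Irr(X)$ lie over $\theta\in\Irr(O)$. Then $\Gamma_R$ fixes $\chi$ if and only if it fixes $\theta$.
\end{lemma}

\begin{proof}
If $\Gamma_R$ fixes $\chi$, then it permutes the conjugates of $\theta$. Their number is prime to $p$, so it fixes one of them, and hence all. For the converse we may restrict to the subgroups $O\GEN{g}$, and so assume that $X/O$ is cyclic. Then $\chi$ is induced from an extension of $\theta$ to its inertia group. The number of extensions is prime to $p$, so $\Gamma_R$ fixes one. It then fixes all, as they differ by linear characters of $p'$-order.
\end{proof}

The number of $\Gamma_R$-fixed linear characters of $X$ is $[X:X']_{p'}[X:X'X^R]$. As $R$ varies, these numbers determine the Sylow $p$-subgroup of $X/X'$. Thus $G\sim H$ implies $G/G'\cong H/H'$, and of course $|G|=|H|$. The way of detecting normal $p$-complements in the next proof comes from Isaacs \cite{Isaacs86} and Cossey and Hawkes \cite{CosseyHawkes}.

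\begin{lemma}\label{Hall}
Suppose that $G\sim H$.
\begin{enumerate}
\item Let $O_G$ and $O_H$ be normal Hall $\omega$-subgroups of $G$ and $H$, and let $R>1$ be a power of $p\in\omega$. Then $O_G$ and $O_H$ have the same number of $\Gamma_R$-fixed irreducible characters of each degree.
\item Suppose that $G$ is supersolvable, and let $p$ be a prime. Then $H$ has normal Hall subgroups $H_{\ge p}$ and $H_{>p}$ for the primes $\ge p$ and $>p$, respectively. The Sylow $p$-subgroups of $G$ and $H$ have isomorphic abelianizations.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Clifford theory and Lemma~\ref{Coprime}, the number for $O_H$ and degree $d$, multiplied by $d^2[H:O_H]$, is the sum of $\chi(1)^2$ over the $\Gamma_R$-fixed $\chi\in\Irr(H)$ with $\chi(1)_\omega=d$. The same holds for $G$.

(2) Let $\sigma(X)$ be the sum of $\chi(1)^2$ over the $\chi\in\Irr(X)$ of $p$-power degree. If $Y=O^p(X)$, then $\sigma(X)=[X:Y]\sigma(Y)$ and $\sigma(Y)\equiv[Y:Y']\not\equiv 0 \bmod p$. So $X$ has a normal $p$-complement if and only if $\sigma(X)_p=|X|_p$. All the $G_{\ge p}$ exist, since $G$ is supersolvable. If $H_{\ge p}$ exists, then $\sigma(H_{\ge p})=\sigma(G_{\ge p})$ by (1) with $R$ large, so $H_{>p}$ exists. The first claim follows by induction on $p$. The second follows from (1) in degree $1$, because the abelianization of $H_{\ge p}/H_{>p}$ is the Sylow $p$-subgroup of the abelianization of $H_{\ge p}$.
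\end{proof}

\subsection{The finite metacyclic groups}\label{SubsecMeta}

Consider a metacyclic group of order $mn$,
\begin{equation}\label{Presentation}
G=\GEN{a,b\mid a^m=1,\ b^n=a^s,\ a^b=a^r},\qquad A=\GEN{a}.
\end{equation}
Then $G_p=\GEN{a_p,b_p}$ is a Sylow $p$-subgroup. Let $\pi'$ be the set of primes $q\mid m$ with $r\not\equiv 1\bmod q$, and let $\pi$ be the set of all other primes. Note that $2\in\pi$. As $b$ fixes no non-trivial element of $A_{\pi'}$, we have $b^n\in A_\pi$ and $G=A_{\pi'}\rtimes A_\pi\GEN{b}$. The second factor is nilpotent and $A_{\pi'}=\gamma_\infty(G)$. For $q\in\pi'$, the Sylow $q$-subgroup of $G/G'$ is cyclic of order $n_q$.

For a prime $p$, let $\omega_p=\{q\in\pi' : p\mid o_q(r)\}$. These are the primes $q\ne p$ for which $b_p$ acts non-trivially on $A_q$, and they are all greater than $p$. We define $t_p\in\widehat\Z^\times$ as follows. Its component at $q\in\omega_p$ is the root of unity in $\Z_q^\times$ by which $b_p$ acts on $A_q$, and its other components are $1$. Thus $t_p\not\equiv1\bmod q$ for $q\in\omega_p$.

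The characters of $G$ are well known (see for example \cite{Basmaji}). Let $\alpha\in\Irr(A)$ have a $G$-orbit of length $d$, and let $z\in\C$ satisfy $z^{n/d}=\alpha(b^n)$. Extend $\alpha$ to its inertia group $A\GEN{b^d}$ by $b^d\mapsto z$, and induce to $G$. This gives an irreducible character $\chi_{\alpha,z}$ of degree $d$, which vanishes outside $A\GEN{b^d}$ and satisfies
\begin{equation}\label{Values}
\chi_{\alpha,z}(b^{di}a^j)=z^i\sum_{l=0}^{d-1}\alpha(a^{jr^l}).
\end{equation}
In this way $\Irr(G)$ is parametrized by the pairs formed by the orbit of $\alpha$ and the number $z$. Moreover $z\in\Q(\chi_{\alpha,z})$, and $\chi_{\alpha,z}^\tau=\chi_{\alpha^\tau,z^\tau}$ for $\tau\in\widehat\Z^\times$.

The next two lemmas transfer information from $G$ to an arbitrary group $H$.

\begin{lemma}\label{Transfer1}
Suppose that $G\sim H$, and let $\tau\in\widehat\Z^\times$ be congruent modulo $m$ to a power of $r$. If $\chi\in\Irr(H)$ and $\tau$ fixes the roots of unity in $\Q(\chi)$, then $\chi^\tau=\chi$.
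\end{lemma}

\begin{proof}
We have $\Q(\chi)=\Q(\chi_{\alpha,z})$ for some $\alpha$ and $z$, and $\tau$ fixes both $z$ and the orbit of $\alpha$.
\end{proof}

\begin{lemma}\label{Transfer2}
Suppose that $G\sim H$ and that $G_p$ is not abelian. Put $R=[A_p:G_p']$, $\omega=\omega_p$ and $t=t_p$. If $\chi\in\Irr(H)$ is $\Gamma_R$-fixed, then $\chi^t=\mu\chi$ for a linear character $\mu$ whose order is an $\omega$-number.
\end{lemma}

\begin{proof}
Let $d=\chi(1)$, a divisor of $n$. For $X\in\{G,H\}$, let $\mathcal I_X$ be the set of $\Gamma_R$-fixed irreducible characters of $X$ of degree $d$. The linear characters of $X$ of $\omega$-order form a cyclic group of order $n_\omega$, which acts on $\mathcal I_X$ by multiplication. If $\mu\psi=\psi$, then $\mu^d=1$, by taking determinants. So every orbit has at least $(n/d)_\omega$ elements. If $t$ fixes $\psi$ and $\mu\psi$, then $\mu^{t-1}\psi=\psi$, and $\mu^{t-1}$ generates $\GEN{\mu}$. So every orbit has at most one $t$-fixed element.

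In $\mathcal I_G$, the orbit of $\chi_{\alpha,z}$ is obtained by multiplying $z$ by the $(n/d)_\omega$-th roots of unity. Hence it has exactly $(n/d)_\omega$ elements. As $b^n\in A_\pi$, we may choose its representative with $z_\omega=1$. Now $b_p$ acts on $A$ as $t\rho$ for some $\rho\in\Gamma_R$, and both $t$ and $\rho$ fix $z$. So $t\rho$ fixes $\chi_{\alpha,z}$, and therefore $t$ does.

Thus $|\mathcal I_G|$ is $(n/d)_\omega$ times the number of its $t$-fixed elements. Since $G\sim H$, the same holds for $\mathcal I_H$. By the first paragraph, every orbit in $\mathcal I_H$ then has a $t$-fixed element, and the lemma follows.
\end{proof}

\section{The groups $G[S]$}\label{SecTwins}

Let $p$ be an odd prime. Let $V$ be one of the rings $\Z/p^2\Z$ and $\F_p[\varepsilon]/(\varepsilon^2)$, and put $\varpi=p$ or $\varpi=\varepsilon$, respectively. In both cases $V^\times=\F_p^\times\times\GEN{1+\varpi}$. Let $Y=\GEN{y}$ have order $p^\nu$, with $y$ acting on the additive group of $V$ as multiplication by $1+\varpi$. Then $V\rtimes Y$ is $\MM_{p,\nu}$ or $\NN_{p,\nu}$, respectively. The latter is not metacyclic, as it has a quotient of order $p^3$ and exponent $p$.

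We call an action of a $p'$-group $L$ on $\MM_{p,\nu}$ or $\NN_{p,\nu}$ \emph{standard} if, for some identification with $V\rtimes Y$, the group $L$ centralizes $Y$ and acts on $V$ through a homomorphism $\eta_p:L\to\F_p^\times$. Let $S$ be a finite set of odd primes. A group $X$ is \emph{standard at $S$} if
$$X=\Big(\prod_{p\in S}P_p\Big)\rtimes L,$$
where $L$ is an $S'$-group, each $P_p$ is $\MM_{p,\nu_p}$ or $\NN_{p,\nu_p}$, and the actions are standard. The data $(L,(\eta_p,\nu_p)_{p\in S})$ are determined by $X$ up to isomorphism, because $L\cong X/\prod P_p$ and $\eta_p$ describes the action on $P_p'$. If $P_p=\MM_{p,\nu_p}$ for all $p\in S$, we define $X[S]$ to be the group with the same data and with $P_p=\NN_{p,\nu_p}$ for all $p\in S$.

\begin{lemma}\label{Standard}
Let $p$ be odd, and let a $p'$-group $L$ act on a non-abelian $p$-group $P$. Suppose that $V=[P,L]$ has order $p^2$ and that $P/V$ is cyclic. Then $P$ is some $\MM_{p,\nu}$ if $V$ is cyclic, and some $\NN_{p,\nu}$ otherwise. In both cases the action is standard.
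\end{lemma}

\begin{proof}
As $V=[V,L]$ is abelian, $C_V(L)=1$. So $P=V\rtimes Y$, where $Y=C_P(L)$ is cyclic and acts non-trivially on $V$. We can identify $V$ with one of the two rings in such a way that a generator of $Y$ acts as $1+\varpi$. The additive automorphisms commuting with $1+\varpi$ are the multiplications by units, so $L$ acts through $\F_p^\times$.
\end{proof}

Let $G$ be as in \eqref{Presentation}, let $p\in S\subseteq E(G)$, and let $L$ be a Hall $S'$-subgroup of $G$. If $p\in\pi$, then $L$ centralizes $G_p$. If $p\in\pi'$, then $[G_p,L]=A_p$. In this case $|A_p|=p^2$, because $A_p$ properly contains $G_p'$ and no cyclic subgroup of $\MM_{p,\nu}$ of order $p^3$ contains $\MM_{p,\nu}'$. So $G$ is standard at $S$, and $G[S]$ is defined.

\begin{proposition}\label{SameAlgebra}
Whenever $X[S]$ is defined, $\Q X\cong\Q(X[S])$.
\end{proposition}

\begin{proof}
We change one prime at a time. So let $X=V\rtimes(Y\times L)$ with $L$ acting through $\eta_p$. We must show that $\Q X$ is the same for both rings $V$. Let $I=\varpi V$ and $e=1-|I|^{-1}\sum_{g\in I}g$. Then $\Q X\cong\Q(X/I)\times\Q Xe$, and $X/I$ does not depend on $V$.

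The algebra $\Q Xe$ is the skew group algebra $B*(Y\times L)$, where $B=\Q Ve$. The homomorphisms $B\to\C$ correspond to the characters of $V$ that are non-trivial on $I$, and $V^\times$ permutes them regularly. Hence $B=B_1\otimes_\Q B_2$, where $B_1$ and $B_2$ are the subalgebras fixed by $\F_p^\times$ and by $1+\varpi$, respectively. Therefore
$$\Q Xe\cong (B_1*Y)\otimes_\Q(B_2*L).$$
Here $B_2=\Q Ie\cong\Q(\zeta_p)$, with $L$ acting through $\eta_p$, so the second factor does not depend on $V$.

The algebra $B_1$ is either the subfield of degree $p$ of $\Q(\zeta_{p^2})$, or $\Q^p$ with the factors permuted cyclically by $y$. So $B_1*Y$ is the product, over $0\le j<\nu$, of the cyclic algebras generated by $B_1\otimes\Q(\zeta_{p^j})$ and $y$, with $y^p=\zeta_{p^j}$. Each is central simple of prime degree $p$ over $\Q(\zeta_{p^j})$, so it is split if it has zero divisors. This is clear if $j=0$ or if $B_1\otimes\Q(\zeta_{p^j})$ is not a field. In the remaining case $j=1$ and $B_1\otimes\Q(\zeta_p)=\Q(\zeta_{p^2})$. Then the algebra is split because $\zeta_p$ is the norm of any of its $p$-th roots, $p$ being odd. Thus $B_1*Y\cong\prod_{j<\nu}M_p(\Q(\zeta_{p^j}))$ for both rings.
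\end{proof}

\section{The Isomorphism Problem for $p$-groups}\label{SecP}

The following proposition will be applied to normal Sylow subgroups.

\begin{proposition}\label{pGroups}
Let $G$ be a non-abelian $p$-group given by \eqref{Presentation}, and let $R=[A:G']$. Let $P$ be a $p$-group such that, for every power $J>1$ of $p$, the groups $G$ and $P$ have the same number of $\Gamma_J$-fixed irreducible characters of each degree.
\begin{enumerate}
\item If $R\ge p^2$, then $P$ has a cyclic normal subgroup $C$ with $P/C$ cyclic and $[C:P']\ge R$.
\item If $p$ is odd and $P$ is not metacyclic, then $G\cong\MM_{p,\nu}$ and $P\cong\NN_{p,\nu}$ for some $\nu$.
\item If $p=2$, and $G$ and $P$ have the same number of rational irreducible characters of degree $2$ and indicator $1$, then $P$ is metacyclic.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $|P|=|G|$ and $P/P'\cong G/G'$. So $P$ is non-abelian and $2$-generated, and $(P/P')^R$ is cyclic.

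(1) If $\chi_{\alpha,z}$ is not linear, then $\alpha$ has order greater than $R$. As $r\equiv 1\bmod R$, the orbit of $\alpha$ is not $\Gamma_{R/p}$-stable. So $P$ has no non-linear $\Gamma_{R/p}$-fixed irreducible character. Suppose that $\bar P/\bar P^R$ is not abelian. Its center is its Frattini subgroup, which has exponent dividing $R/p$, and its non-linear irreducible characters vanish outside the center. They are therefore $\Gamma_{R/p}$-fixed, a contradiction. So $\bar P'\le\bar P^R$, and Lemma~\ref{Criterion} applies with $K=P$.

For the rest of the proof suppose that $P$ is not metacyclic. By (1), $R=p$, so $P/P'\cong C_p\times C_n$ with $n=p^\nu$. Lift a basis of $P/P'$ to $x,y\in\bar P$. Since $\bar P$ is not metacyclic, $x^p=y^n=1$. Hence $\bar P\cong\NN_{p,\nu}$.

(2) The irreducible characters of $G$ of degree at most $p$ are those of $G/A^{p^2}$, which has the same order as $\bar P$. Comparing sums of squares of degrees, every irreducible character of $P$ of degree at most $p$ factors through $\bar P$.

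Suppose that $P\ne\bar P$. Then $P$ has a quotient $\tilde P$ with a central subgroup $Z$ of order $p$ such that $\tilde P/Z=\bar P$. Lift $x$ and $y$ to $\tilde P$, and put $u=[x,y]$. Since $x^p$, $[u,x]$ and $[u,y]$ lie in $Z$ and $p$ is odd, we get $1=[x^p,y]=u^p=[x,y^p]$. So $y^p$ is central, and $\Phi(\tilde P)=\GEN{y^p,u,Z}$. The centralizer of $u$ has index at most $p$, so it contains some $g\notin\Phi(\tilde P)$. Then $\GEN{g,\Phi(\tilde P)}$ is abelian of index $p$, and all irreducible characters of $\tilde P$ have degree at most $p$. This contradicts the previous paragraph.

So $P\cong\NN_{p,\nu}$ and $m=p^2$. If $\nu=1$, then clearly $G\cong\MM_{p,1}$. Let $\nu\ge2$. As $P$ has a non-abelian quotient of exponent $p$, there is a non-linear $\Gamma_p$-fixed character $\chi_{\alpha,z}$ of $G$. Then $\alpha$ is faithful, $z^p=1$ and $\alpha(b^n)=z^{n/p}=1$. Hence $b^n=1$ and $G\cong\MM_{p,\nu}$.

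(3) The characters in question are those afforded by the two-dimensional real representations with image $D_8$, the dihedral group of order $8$. In such a representation of $G$, the image of $a$ has order $4$ and the image of $b$ is a reflection. So the character is $\chi_{\alpha,1}$ with $\alpha$ of order $4$, and $G$ has at most one such character. On the other hand $\nu\ge 2$, because $\NN_{2,1}\cong D_8$ is metacyclic. Then $\GEN{y^2}$ and $\GEN{y^2[x,y]}$ are different normal subgroups of $\bar P$ with quotient $D_8$, a contradiction.
\end{proof}

\section{Reduction to two metacyclic groups}\label{SecReduction}

In this section $G$ is as in Subsection~\ref{SubsecMeta}, $H$ is a group with $G\sim H$, and $D=\gamma_\infty(H)$. Since $G$ is supersolvable, Lemma~\ref{Hall}(2) applies. The reduction rests on three lemmas.

\begin{lemma}\label{Residual}
The group $D$ is nilpotent of order $m_{\pi'}$. Let $q\in\pi'$, let $Q$ be a Sylow $q$-subgroup of $H$, and write $H/H_{>q}=Q\rtimes L$. Then the following hold.
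\begin{enumerate}
\item $D_q=[Q,L]$, the groups $Q/D_q$ and $D_q/Q'$ are cyclic, and $W_q=D_q/Q'D_q^q$ is a non-central chief factor of $H$ of order $q$.
\item An element of $H$ that does not centralize $W_q$ fixes no non-trivial linear character of $D_q$.
\item A $q'$-element of $H$ that centralizes $W_q$ centralizes $D_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let first $q$ be any prime, and write $H/H_{>q}=Q\rtimes L$. We have
$$Q/Q'=[Q/Q',L]\times C_{Q/Q'}(L),\qquad C_{Q/Q'}(L)\cong (H/H')_q\cong(G/G')_q .$$
Also $Q/Q'\cong G_q/G_q'$. The latter is $(G/G')_q$ if $q\in\pi$, and $(A_q/G_q')\times(G/G')_q$ if $q\in\pi'$. By cancellation, $[Q/Q',L]$ is trivial if $q\in\pi$, and it is cyclic and non-trivial if $q\in\pi'$.

In both cases $L'$ centralizes $Q/Q'$, and hence $Q$. So $H'$ has a normal $q$-complement for every $q$, and $D\le H'$ is nilpotent. The projection onto $Q\rtimes L$ identifies $D_q$ with the Sylow $q$-subgroup of $\gamma_\infty(Q\rtimes L)$, which is $[Q,L]$. It is trivial if $q\in\pi$. If $q\in\pi'$, then $Q/D_q$ has cyclic abelianization of order $n_q$, so it is cyclic of that order. Hence $|D_q|=m_q$, $Q'=[D_q,Q]$ and $D_q/Q'=[Q/Q',L]$. This proves the first assertion and (1).

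For (2), let $h$ be such an element and let $M=D_q/D_q'$. The group $H/D$ acts on $M$, and its Sylow $q$-subgroup is central, being cyclic. So $[M,h]$ is $Q$-invariant. As $h-1$ is invertible on the cyclic group $M/[M,Q]=D_q/Q'$, we have $M=[M,h][M,Q]$. Since $Q$ is a $q$-group, it follows that $M=[M,h]$.

An element as in (3) centralizes $D_q/Q'$ and $Q/D_q$ in $H/H_{>q}$. By coprime action its image centralizes $Q$, and (3) follows.
\end{proof}

For $\omega\subseteq\pi'$, let $W_\omega=\prod_{q\in\omega}W_q$, a cyclic group of order $w_\omega=\prod_{q\in\omega}q$. Let $T^H_\omega\le\U_{w_\omega}$ be the group of automorphisms of $W_\omega$ induced by $H$. The group $W_\omega$ is $\gamma_\infty$ of a quotient of $H$, so it is complemented there. Hence $W_\omega\rtimes T^H_\omega$ is a quotient of $H$.

A faithful character of $W_\omega$ therefore gives a linear character $\lambda_\omega$ of $C_H(W_\omega)$ of order $w_\omega$. It induces an irreducible character $\xi^H_\omega$ of $H$ of degree $|T^H_\omega|$, whose field of values is the fixed field of $T^H_\omega$ in $\Q(\zeta_{w_\omega})$. The only roots of unity in this field are $\pm1$, because no $W_q$ is central. All this applies to $G$ too, and $T^G_\omega$ is generated by $r$. The idea of recovering the action from fields with no other roots of unity appears in \cite[Section~4]{GdR2}.

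\begin{lemma}\label{SameAction}
$T^H_{\pi'}=T^G_{\pi'}$.
\end{lemma}

\begin{proof}
Applying Lemma~\ref{Transfer1} to $\xi^H_{\pi'}$ gives $T^G_{\pi'}\le T^H_{\pi'}$. Let $\omega$ be the set of $q\in\pi'$ such that $T^G_{\pi'}$ does not contain the direct factor $\U_q$ of $\U_{w_{\pi'}}$. Then $T^X_{\pi'}=T^X_\omega\times\prod_{q\in\pi'\setminus\omega}\U_q$ for $X\in\{G,H\}$. So it suffices to prove that $|T^H_\omega|\le|T^G_\omega|$. Choose $\chi\in\Irr(H)$ with the same degree and field as $\xi^G_\omega$. For $q\in\omega$, the group $\Z_q^\times$ does not fix $\chi$, and $\zeta_q\notin\Q(\chi)$.

We claim that $D_q\not\le\ker\chi$ for $q\in\omega$. Otherwise $\chi$ is a character of $H/D_q$, which has a normal $q$-complement $O$ with cyclic quotient. Let $\varphi\in\Irr(O)$ lie under $\chi$ and let $I$ be its inertia group, a normal subgroup. Let $\hat\varphi$ be the unique extension of $\varphi$ to $I$ whose determinant has $q'$-order \cite[Corollary~8.16]{Isaacs}. Then $\chi$ is induced from $\hat\varphi\mu$ for some $\mu\in\Irr(I/O)$. Conjugation does not change $\mu$, so $\mu$ is determined by $\chi$, and $\Q(\mu)\subseteq\Q(\chi)$. Thus $\mu=1$. But $\Z_q^\times$ fixes $\varphi$, hence $\hat\varphi$, and hence $\chi$. This contradiction proves the claim.

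Let $\theta=\prod_q\theta_q\in\Irr(D)$ lie under $\chi$, with inertia group $H_\theta$. Then $\theta_q\ne1$ for $q\in\omega$, and $\theta(1)[H:H_\theta]$ divides $\chi(1)=|T^G_\omega|$. Suppose that $\theta_q$ is non-linear for some $q\in\omega$. Take the largest such $q$, and let $\omega^+$ consist of the primes in $\omega$ greater than $q$. By Lemma~\ref{Residual}(2), $H_\theta$ centralizes $W_{\omega^+}$. So $[H:H_\theta]$ is a multiple of $|T^H_{\omega^+}|$, and hence of $|T^G_{\omega^+}|$. The latter has the same $q$-part as $|T^G_\omega|$, because $q\nmid l-1$ for primes $l\le q$. This is impossible, as $q\mid\theta(1)$.

Thus $\theta_q$ is linear for all $q\in\omega$. So $H_\theta$ centralizes $W_\omega$, and $|T^H_\omega|\le[H:H_\theta]\le|T^G_\omega|$.
\end{proof}

Let $P$ be a Sylow $p$-subgroup of $H$ and put $K=C_P(W_{\pi'})$. By Lemma~\ref{SameAction}, $K=C_P(W_{\omega_p})$, and $P/K$ is cyclic, acting on $W_{\omega_p}$ as the group generated by $t_p$. If $\omega_p=\emptyset$, then $P$ centralizes $D_{p'}$ by Lemma~\ref{Residual}(3). As $PD\unlhd H$, and the same argument applies to $G$, we obtain
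\begin{equation}\label{NormalSylow}
\omega_p=\emptyset\ \Longrightarrow\ P\unlhd H \text{ and } G_p\unlhd G.
\end{equation}

\begin{lemma}\label{NonNormal}
Suppose that $\omega_p\ne\emptyset$ and that $G_p$ is not abelian. Then there is $x\in K$ such that $\GEN{x}\unlhd P$, $P/\GEN{x}$ is cyclic and $[\GEN{x}:P']\ge[A_p:G_p']$.
\end{lemma}

\begin{proof}
Put $R=[A_p:G_p']$, $\omega=\omega_p$ and $t=t_p$. By Lemma~\ref{Hall}, $P$ is non-abelian and $2$-generated, and $(P/P')^R$ is cyclic. Also $K\ne P$. By Lemma~\ref{Criterion} it suffices to prove that $\bar P'\le\bar K^R$. As $\bar K$ is abelian, this follows if every linear character $\psi$ of $K$ with $\psi^R=1$ is trivial on $P'$.

Let $O=H_{\ge p}$ and $C=C_O(W_\omega)$. Then $D_\omega\le C\unlhd H$ and $C=(C\cap H_{>p})\rtimes K$. Inflate $\psi$ to $C$, and let $\lambda$ be the restriction of $\lambda_\omega$ to $C$. The inertia group of $\lambda\psi$ in $O$ is $C$, so $\lambda\psi$ induces a $\Gamma_R$-fixed irreducible character of $O$. Let $\chi\in\Irr(H)$ lie over it. By Lemmas~\ref{Coprime} and \ref{Transfer2}, $\chi^t=\mu\chi$ with $\mu$ linear of $p'$-order. Restricting to $C$, we find $h\in H$ with
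$$\lambda^t\psi=\mu_C\,\lambda^h\psi^h .$$
Comparing $p$-parts gives $\psi^h=\psi$. Restricting to $D_\omega\le H'$ shows that $h$ acts on $W_\omega$ as a generator of the $p$-group generated by $t$. Both properties are inherited by $h_p\in O$.

Write $h_p=ug$ with $u\in H_{>p}$ and $g\in P$. The element $u$ fixes $\psi$, since $[C,u]\le C\cap H_{>p}$. So $g$ fixes $\psi$. As $T^H_\omega$ is abelian and $u$ is a $p'$-element, $g$ acts on $W_\omega$ as $h_p$ does. Hence $P=K\GEN{g}$. Thus $\psi$ is $P$-invariant, and so it is trivial on $[K,P]=P'$.
\end{proof}

\begin{theorem}\label{Reduction}
If $G\approx H$, then $H\cong X[S]$ for a metacyclic group $X$ with $X\approx G$ and some $S\subseteq E(X)$.
\end{theorem}

\begin{proof}
We first note that an isomorphism $\Q X\to\Q H$ implies $X\approx H$. Indeed, it extends to $\C X\to\C H$ and so matches the irreducible characters. The field $\Q(\chi)$ equals $\chi(\Q X)$, and the indicator of $\chi$ is determined by the corresponding simple component of $\mathbb{R}X$.

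Let $S$ be the set of primes $p$ for which a Sylow $p$-subgroup $P$ of $H$ is not metacyclic, and let $p\in S$. Then $G_p$ is not abelian, by Lemma~\ref{Hall}(2). So $\omega_p=\emptyset$ by Lemma~\ref{NonNormal}, and $P$ and $G_p$ are normal by \eqref{NormalSylow}. By Lemma~\ref{Hall}(1), Proposition~\ref{pGroups} applies to them. If $p=2$, they are direct factors of $H$ and $G$. As groups of odd order have no non-trivial real irreducible characters, Proposition~\ref{pGroups}(3) then gives a contradiction. So $p$ is odd, $G_p\cong\MM_{p,\nu}$ and $P\cong\NN_{p,\nu}$.

Let $L$ be a Hall $S'$-subgroup of $H$. Then $[P,L]=D_p$. This group is trivial if $p\in\pi$. If $p\in\pi'$, it has order $m_p=p^2$ and $P/D_p$ is cyclic. By Lemma~\ref{Standard}, $H$ is standard at $S$. So $H\cong X[S]$ for a group $X$ whose Sylow subgroups are all metacyclic, and $X\approx H$ by Proposition~\ref{SameAlgebra}. It remains to prove that $X$ is metacyclic. Replacing $H$ by $X$, we assume that $S=\emptyset$.

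Let $q\in\pi'$, and let $Q$ be as in Lemma~\ref{Residual}. Suppose that $D_q$ is not cyclic. Since $Q$ is metacyclic, $D_q/\Phi(D_q)\cong C_q\times C_q$. Since $D_q/Q'$ is cyclic, $Q/\Phi(D_q)$ is not abelian. By Lemma~\ref{Standard} it is some $\NN_{q,\nu}$, which is not metacyclic, a contradiction. Hence $D$ is cyclic, and $H=D\rtimes B$ with $B$ nilpotent and $B_q$ cyclic for $q\in\pi'$.

Let $p\in\pi$ and $P=B_p$. By Lemma~\ref{Residual}(3), $K=C_P(D)$. There is $x_p\in K$ with $\GEN{x_p}\unlhd P$ and $P/\GEN{x_p}$ cyclic. This is clear if $K=P$ or $P$ is cyclic. If $P$ is abelian and non-cyclic, any element of $K\setminus\Phi(P)$ will do. The remaining case is Lemma~\ref{NonNormal}. Now $D\times\prod_{p\in\pi}\GEN{x_p}$ is a cyclic normal subgroup of $H$ with cyclic quotient.
\end{proof}

\section{The Isomorphism Problem for two metacyclic groups}\label{SecTwo}

Until the proofs of the main theorems, $G$ and $H$ are metacyclic and $G\sim H$. By Subsection~\ref{SubsecMeta} and Lemma~\ref{Residual}, we can write $G=D\rtimes B_G$ and $H=D\rtimes B_H$. Here $D$ is cyclic, say of order $c$, and $B_G$ and $B_H$ are nilpotent, with cyclic Sylow $q$-subgroups for $q\in\pi'$.

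Take a character $\chi_{\alpha,1}$ of $H$ with $\alpha$ of order $c$. Its field is the subfield of $\Q(\zeta_c)$ fixed by the image of $B_H$ in $\U_c$, and its only roots of unity are $\pm1$. By Lemma~\ref{Transfer1} and symmetry, $B_G$ and $B_H$ have the same image in $\U_c$. Fix a generator $\delta$ of this image.

From now on the letters $a,b,m,n,s,r$ refer to a single prime $p\in\pi$. Let $k$ be the order of $\delta_p$. For $X\in\{G,H\}$, let $P_X$ be the Sylow $p$-subgroup of $B_X$. An \emph{admissible pair} for $X$ at $p$ is a pair $(a,b)$ generating $P_X$ such that $\GEN{a}\unlhd P_X$, $a$ centralizes $D$, and $b$ acts on $D$ as $\delta_p$. Its \emph{parameters} are
$$m=|a|,\qquad n=[P_X:\GEN{a}],\qquad s=[\GEN{a}:\GEN{b^n}]$$
and an integer $r>1$, defined modulo $m$, with $a^b=a^r$. Changing the generator of $\GEN{a}$, we may always assume that $b^n=a^s$.

Admissible pairs exist, by Subsection~\ref{SubsecMeta}. Conversely, choose one for each $p\in\pi$. Choose also a generator of $D$ and, for $q\in\pi'$, a generator of $(B_X)_q$ acting as $\delta_q$. Multiplying these elements gives generators $\tilde a,\tilde b$ of $X$ as in \eqref{Presentation}, with parameters $\tilde m,\tilde n,\tilde s,\tilde r$. The earlier results apply to any presentation obtained in this way, and also with $G$ and $H$ interchanged.

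\begin{lemma}\label{Samer}
For each $p\in\pi$, the groups $G$ and $H$ have admissible pairs with the same $m$, $n$ and $r$.
\end{lemma}

\begin{proof}
The groups $P_G$ and $P_H$ have the same order and isomorphic abelianizations. Suppose first that they are abelian, and let $K_X=C_{P_X}(D)$, a central subgroup of $X$. An irreducible character of $X$ of degree divisible by $k$ is induced from a linear character of a subgroup with Sylow $p$-subgroup $K_X$. Every character of $K_X$ lies under such a character. So these characters are all $\Gamma_J$-fixed if and only if $K_X^J=1$. As $|K_G|=|K_H|$, it follows that $K_G$ and $K_H$ have the same exponent. Take $a\in K_X$ of maximal order, with $a\notin\Phi(P_X)$ if $P_X$ is not cyclic. This is possible because $K_X$ is not the union of two proper subgroups. Then $a$ is the first entry of an admissible pair, and these pairs have the same $m$, $n$ and $r$.

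Suppose now that $P_G$ and $P_H$ are not abelian. In each group choose an admissible pair with $[\GEN{a}:P_X']$ maximal. The two maxima coincide. If $k>1$, this follows from Lemma~\ref{NonNormal}, applied in both directions. If $k=1$, it follows in the same way from \eqref{NormalSylow}, Lemma~\ref{Hall}(1) and Proposition~\ref{pGroups}(1). Call the common value $R$. Then $m=R|P_X'|$ and $n$ are the same for both pairs. Let $r$ be the parameter of the pair of $G$. Let $(a,b)$ be the pair of $H$, with parameters $m,n,s,r'$. Then $(r-1)_p=(r'-1)_p=R$. We will modify $(a,b)$ until $r'\equiv r\bmod m$.

\medskip
\textbf{Claim}. Let $m_0\mid m$ and $d=\max(k,o_{m_0}(r'))$. If $m_0\le s\max(1,Rd/n)$, then after replacing $b$ by a suitable power we have $r'\equiv r\bmod m_0$, with the same $s$.

We may assume that $m_0>R$. Let $\alpha$ be a character of $\GEN{\tilde a}\le H$ of order $cm_0$. The $p$-part of its orbit length is $d$, and $\alpha(\tilde b^{\tilde n})$ has order $\max(1,m_0/s)$. By the hypothesis there is $\chi=\chi_{\alpha,z}\in\Irr(H)$ with $z^R=1$. Regard $r$ and $r'$ as elements of $\Z_p^\times$. Then $t_pr'$ fixes $\chi$, and $t_pr$ fixes the same roots of unity as $t_pr'$. By Lemma~\ref{Transfer1}, $t_pr$ fixes $\chi$, and hence the orbit of $\alpha$. Taking $p$-parts in $\U_{cm_0}$, we get $t_pr\equiv(t_pr')^i\bmod cm_0$ for some $i\ge1$. Thus $i\equiv1\bmod k$ and $r\equiv r'^{\,i}\bmod m_0$. Since $m_0>R=(r-1)_p$, we have $p\nmid i$. So $(a,b^i)$ is admissible, and the claim follows.

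\medskip
\textbf{Case 1}: $R>2$.

We have $(ba^x)^n=b^na^{x\Ese{r'}{n}}$, and $\Ese{r'}{n}_p=n$ by \eqref{Valuation}. So we may assume that $s=m$ or $s<n$. Put $M=s\max(1,Rk/n)$. (A similar modulus occurs in the classification recalled in \cite[Section~2.3]{GdR2}.) By the Claim we may assume that $r'\equiv r$ modulo $\min(m,M)$. We are done unless $M<m$, and in that case $s<n$.

Let $e=\max(k,n/R)$ and $u=b^e$. Then $u$ centralizes $D$, $eR=Mn/s$ and $u^R=a^M$. For $x\ge0$ we have $(u^xa)^b=u^xa^{r'}$ and $(u^xa)^r=u^xa^{f(x)}$, where
$$f(x)=xM\frac{r-1}{R}+\Ese{r'^{\,ex}}{r}.$$
By \eqref{Valuation}, $r'^{\,ex}-r'^{\,ey}$ is divisible by $eR(x-y)_p$, and $eR>M$. As $\Ese{\cdot}{r}$ is a polynomial with integer coefficients, $(f(x)-f(y))_p=M(x-y)_p$ for $x>y$. Since $f(0)=r$, the values of $f$ cover all the classes modulo $m$ that are congruent to $r$ modulo $M$. Choose $x$ with $f(x)\equiv r'\bmod m$, and put $a_1=u^xa$. Then $a_1^b=a_1^r$, so $(a_1,b)$ is admissible. Finally $\GEN{a_1^R}=P_H'\ne1$, so $|a_1|=m$.

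\medskip
\textbf{Case 2}: $R=2$.

Now $4\mid m$ and $r\equiv r'\equiv3\bmod4$. As $a^s$ is central, $s\in\{m/2,m\}$. The number $k_0=\max(k,2)$ divides $n$. If $s=m$ or $n=k_0$, then the Claim applies with $m_0=m$. So suppose that $s=m/2$ and $k_0\mid n/2$. By the Claim with $m_0=m/2$, we need only consider $r\equiv r'+m/2\bmod m$.

We have $r'^{\,n/2}\equiv1\bmod8$ and $r'^{\,n}\equiv1\bmod m$. So $r'^{\,n/2}$ is congruent to $1+m/2$ or to $1$ modulo $m$. In the first case $(a,b^{1+n/2})$ is the required pair. In the second, $u=b^{n/2}$ is central in $H$ and $u^2=a^{m/2}$. Then $(ua)^r=ua^{r+m/2}=(ua)^b$, and $(ua,b)$ is the required pair, as in Case 1.
\end{proof}

Fix pairs as in Lemma~\ref{Samer} for all $p\in\pi$. Then $G$ and $H$ have the same $\tilde m$, $\tilde n$ and $\tilde r$. Replacing $b$ by $ba^x$ preserves admissibility and the parameters $m$, $n$ and $r$. We do so in every pair, making $s$ as large as possible, and write $s_G$ and $s_H$ for the resulting values at $p$.

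\begin{lemma}\label{Sames}
If $s_G\ne s_H$, then $p=2$, $n=2$, $4\mid m$, $r\equiv-1\bmod m$ and $\{s_G,s_H\}=\{m/2,m\}$.
\end{lemma}

\begin{proof}
Say $s=s_G<s_H$. Let $\Sigma\le\Z_p^\times$ fix exactly $J$ roots of unity of $p$-power order, with $J$ finite. Identify the groups $\GEN{\tilde a}$ of $G$ and $H$, and consider a $\Sigma$-stable orbit of length $d$ of a character $\alpha$ of this group. The number of $\Sigma$-fixed characters $\chi_{\alpha,z}$ of $X$ over this orbit is $(\tilde n/d)_{p'}\gcd(J,\tilde n/d)$ if
\begin{equation}\label{Solvable}
|\alpha|_p\le s_X\max(1,Jd_p/n),
\end{equation}
and it is $0$ otherwise. So every orbit contributes at least as much for $H$ as for $G$. The totals agree because $G\sim H$. Hence \eqref{Solvable} holds for $G$ whenever it holds for $H$. From now on let $\alpha$ have order $m$, so that $d=o_m(r)$. If its orbit is $\Sigma$-stable, we deduce that
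\begin{equation}\label{Forbidden}
\max(1,Jd/n)\ne \frac{m}{ps}.
\end{equation}

Let $R=[\GEN{a}:P_G']$. Suppose that $P_G$ is abelian or $R>2$. Then $d=m/R$, and the orbit of $\alpha$ consists of the $\alpha^j$ with $j\equiv1\bmod R$. Since $s<m$ and $s$ is maximal, the argument at the start of Case 1 gives $s<n$. So $J=nR/(ps)$ is a multiple of $R$, and $\Sigma=\Gamma_J$ contradicts \eqref{Forbidden}.

Thus $p=R=2$, $4\mid m$, $s=m/2$ and $s_H=m$. Let $\Sigma$ be generated by $r$. Then $J=2$, and \eqref{Forbidden} gives $d=n$. If $r\not\equiv-1\bmod m$, then \eqref{Valuation} gives $n=m/(r+1)_2$ and $\Ese{r}{n}_2=m/2$. So $(ba)^n=1$ in $G$, contrary to the maximality of $s$. Hence $r\equiv-1\bmod m$ and $n=2$.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{MainTables}]
Clearly (2) implies (1). Assume (1). By Lemmas~\ref{Samer} and \ref{Sames}, $G$ and $H$ have presentations with the same $\tilde m$, $\tilde n$ and $\tilde r$. The subgroups $\GEN{\tilde b^{\tilde n}}$ have the same order, except in the situation of Lemma~\ref{Sames}, where their odd parts agree and their $2$-parts have orders $1$ and $2$. Elements of the same order in a cyclic group are conjugate under its automorphism group. So (3) follows after changing the generator of $\GEN{\tilde a}$.

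Finally, let $G$ and $H$ have the two presentations in (3), with the notation used there. Define a bijection $G\to H$ as follows: for $0\le i<n$, it sends $b^ia^j$ to $b^ia^{j+im/4}$ if $i$ is even, and to $b^ia^j$ if $i$ is odd. Match $\chi_{\alpha,z}\in\Irr(G)$ with $\chi_{\alpha,\epsilon z}\in\Irr(H)$, where $\epsilon=\alpha(a^{m/2})$. If $\epsilon=-1$, then the orbit length $d$ of $\alpha$ is even, so $d/2$ and $n/d$ are odd. Hence the matching is well defined, and by \eqref{Values} matched characters agree on matched elements. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
By Proposition~\ref{SameAlgebra}, (3) implies (1). We saw in the proof of Theorem~\ref{Reduction} that (1) implies (2).

Assume (2). By Theorem~\ref{Reduction}, $H\cong X[S]$ with $X$ metacyclic, $X\approx G$ and $S\subseteq E(X)$. By the Frobenius--Schur formula \cite[Corollary~4.6]{Isaacs}, $X$ and $G$ have the same number of involutions. This excludes the second alternative of Theorem~\ref{MainTables}(3). Indeed, there the central element $a^{m/2}$ is the only involution of the group with generalized quaternion Sylow $2$-subgroups, while the other group has more. So $X\cong G$ and $H\cong G[S]$.

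The last assertion of the theorem is clear from the construction of $G[S]$.
\end{proof}

That last assertion shows that the groups $G[S]$ are pairwise non-isomorphic, which gives Corollary~\ref{MainCor}.

\end{document}
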